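\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bd}{{\boldsymbol{d}}}
\newcommand{\bone}{{\boldsymbol{1}}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kz}{{\mathcal Z}}

\title{A local approach to Nash discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

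\begin{abstract}
We give a short proof of the theorem of Abo, Portakal, and Sodomaco that the real part of the Nash discriminant variety has codimension one for every balanced format with at least three players. We place the strategy variables on a circle, write down a system of linear binomials and one quadratic monomial, and apply the implicit function theorem. The proof treats all such formats at once and does not count equilibria. It produces a real hypersurface of games with a totally mixed Nash equilibrium of multiplicity two.
\end{abstract}

\maketitle

\section{Introduction}

At a totally mixed Nash equilibrium, each player is indifferent among all of their pure strategies. For an $n$-player game of format $\bd=(d_1,\ldots,d_n)$, this condition is a system of $D=\sum_{i=1}^n(d_i-1)$ multilinear equations on a multiprojective space of dimension $D$. McKelvey and McLennan \cite{MM97} determined how many totally mixed equilibria a generic game can have. This number is positive exactly when the format is \emph{balanced}, that is, when $2(d_i-1)\le D$ for all $i$. The same inequalities occur in earlier work of Kreps \cite{Kre81}.

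Abo, Portakal, and Sodomaco \cite{APS26} regard the system as a section of a vector bundle and call its zero scheme the \emph{Nash equilibrium scheme}. For a balanced format, their \emph{Nash discriminant variety} $\Delta(\bd)$ consists of the games for which this scheme fails to be a reduced finite set. We give a new proof of their main result on $\Delta(\bd)$, which is \cite[Theorem~3.7]{APS26}. We also include its two-player counterpart \cite[Proposition~3.3]{APS26}.

\begin{theorem*}[Proposition~\ref{prop: two players}, Theorem~\ref{thm: main}]
Let $\bd$ be a balanced format.
\begin{itemize}
\item[(1)] If $n=2$, so that $\bd=(d,d)$, then $\Delta(\bd)$ is the union of two irreducible components, each of codimension two and degree $\binom d2$.
\item[(2)] If $n\ge3$, then the real part of $\Delta(\bd)$ has codimension one in the space of real games, and $\Delta(\bd)$ has codimension one in the space of complex games.
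\end{itemize}
\end{theorem*}

The proof of (2) in \cite{APS26} is global. It starts from the system of McKelvey and McLennan, whose zeros are all real and simple, and modifies it to create a nonreal pair. To see that all zeros of the new system are simple, they are matched with block derangements. This takes five cases, and the format $(2,2,2)$ is handled separately. Thom's isotopy lemma then shows that the discriminant separates the two systems. We know of no other proof of the real statement.

Over $\C$, more is now known. Neuhaus, Portakal, Sodomaco, and Tung \cite{NPST26} determine all components of $\Delta(\bd)$ and their degrees. They use an Euler obstruction formula and the results of Pokidkin \cite{Pok25} on discriminants of sparse systems; see also \cite{Est19,PSS26}. We do not reprove these finer results.

Our proof is local, and it requires information about only one zero of one system. The balance condition allows us to arrange the variables $x_1,\ldots,x_D$ on a circle so that neighbors belong to different players. After a rotation,
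\[
x_2+x_D,\quad x_3-x_1,\quad x_4-x_2,\quad\ldots,\quad x_D-x_{D-2},\quad x_1x_{D-1}
\]
is the system of a game. The linear equations define a line, and the last equation has a double root on it. By the implicit function theorem, every nearby system acquires a singular zero once a single constant term is adjusted. This gives a real hypersurface inside the discriminant.

The tools are classical. The circular arrangement is a special case of Dirac's theorem on Hamiltonian cycles \cite{Dir52}, and we prove it by the usual reversal of an arc \cite{Pal97}. The last step is the standard persistence argument for a fold singularity \cite{Whi55}. Encoding prescribed equations in a game with the help of auxiliary variables is the method behind Datta's universality theorem \cite{Dat03}, where the format is allowed to grow. Multiple equilibria in particular formats appear in \cite[Section~6]{MM97}, \cite{APS26}, and \cite[Example~2.6]{NPST26}. The closest construction is that of Kayser, Kocutar, and Verdonck \cite[Section~3.1]{KKV26} for the format $(2,3,3)$. There, all equations but one define a rational curve, and the remaining one is chosen to have multiple roots on it. What we add is one explicit system that fits every balanced format with $n\ge 3$, and the observation that it suffices for the theorem.

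Section~\ref{sec: games} fixes the notation, and Section~\ref{sec: discriminant} contains the proofs.

\section{Games, sections, and charts}\label{sec: games}

\subsection{General notations}
Let $n\ge2$ and $d_1,\ldots,d_n\ge2$. Player $i$ has $d_i$ pure strategies and chooses them with probabilities $\pi^{(i)}=(\pi^{(i)}_1,\ldots,\pi^{(i)}_{d_i})$. We use these as homogeneous coordinates on the $i$th factor of $\PP^\bd\coloneqq\prod_{i=1}^n\PP^{d_i-1}$, which has dimension $D$. A \emph{game} $X$ is an $n$-tuple of payoff tensors of format $\bd$, with real or complex entries.

The expected payoff of player $i$ from the pure strategy $k$ is a form $F^{(i)}_k$ that is multilinear in the vectors $\pi^{(j)}$ with $j\ne i$. Its coefficients form the $k$th slice of the $i$th payoff tensor. The \emph{Nash equilibrium scheme} of $X$ is the subscheme of $\PP^\bd$ given by
\begin{equation}\label{eq: indifference}
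F^{(i)}_1-F^{(i)}_k=0\qquad(1\le i\le n,\quad 2\le k\le d_i)\,.
\end{equation}
For a real game, the points of this scheme with positive coordinates are the totally mixed Nash equilibria.

\subsection{Vector bundles}
Let $\bone_i$ be the multidegree with $0$ in position $i$ and $1$ elsewhere. As in \cite{APS26}, we view \eqref{eq: indifference} as a section of
\[
E\coloneqq\bigoplus_{i=1}^n\ko_{\PP^\bd}(\bone_i)^{\oplus(d_i-1)}\,.
\]
We write $H\coloneqq H^0(\PP^\bd,E)$, we let $H_\R$ be the space of sections with real coefficients, and we denote the zero scheme of $f\in H$ by $\kz(f)$. The map from games to sections is linear. It is surjective over both $\R$ and $\C$, since we may take $F_1^{(i)}=0$ and choose the other $F^{(i)}_k$ freely.

\subsection{Affine charts}\label{subsec: charts}
Choose an affine chart on each factor of $\PP^\bd$. This gives $D$ variables, $d_i-1$ of which \emph{belong} to player $i$. Dehomogenization identifies $H$ with the space of systems of $D$ polynomials, $d_i-1$ of which belong to player $i$, subject only to the following rule:
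\begin{itemize}
\item[$(\ast)$] each monomial in a polynomial of player $i$ is a product of variables that belong to distinct players other than $i$.
\end{itemize}
In particular, the constant terms are arbitrary. Whenever we number the variables $x_1,\ldots,x_D$, we number the polynomials $f_1,\ldots,f_D$ so that $x_a$ and $f_a$ belong to the same player.

Let $f'(x)$ be the Jacobian matrix of $f$, and let $J_f(x)\coloneqq\det f'(x)$. A zero $x$ of $f$ is \emph{singular} if $J_f(x)=0$. By the Jacobian criterion, the nonsingular zeros are exactly the isolated reduced points of $\kz(f)$.

Unless another chart is specified, we use the chart $\sum_k\pi_k^{(i)}=1$ with the variables $\pi_k^{(i)}-1/d_i$ for $1\le k\le d_i-1$. Thus the origin is the profile in which every player mixes uniformly, and $H_\R$ is the space of real systems satisfying $(\ast)$.

\section{The Nash discriminant variety}\label{sec: discriminant}

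\begin{definition}[{\cite[Definition~3.2 and Remark~3.4]{APS26}}]
Let $\bd$ be balanced. The \emph{discriminant} $\Delta(E)$ is the set of $f\in H$ such that $\kz(f)$ is not a nonempty reduced scheme of dimension zero. The \emph{Nash discriminant variety} $\Delta(\bd)$ is the set of games whose section lies in $\Delta(E)$.
\end{definition}

These sets are the affine cones over the projective varieties of \cite{APS26}. Since $\Delta(\bd)$ is the preimage of $\Delta(E)$ under a linear surjection defined over $\R$, the two have the same real and complex codimension. Their components correspond to each other and have the same degrees. Hence we work with $\Delta(E)$.

\subsection{Two players}
This case is a classical determinantal computation \cite[Chapter~II]{ACGH85}, which we recall for completeness.

\begin{proposition}\label{prop: two players}
If $\bd=(d,d)$, then $\Delta(E)$ has exactly two irreducible components, each of codimension two and degree $\binom d2$.
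\end{proposition}
\begin{proof}
A section is a pair $(A,B)$ of $(d-1)\times d$ matrices, and its zero scheme is $\PP(\ker B)\times\PP(\ker A)$. Thus $\Delta(E)$ is the union of the two loci $\operatorname{rank}A\le d-2$ and $\operatorname{rank}B\le d-2$, neither of which contains the other. By symmetry, it suffices to treat the first. Its projectivization is the image of
\[
W\coloneqq\{([u],[A,B])\in\PP^{d-2}\times\PP H\mid u^{\mathsf T}A=0\}\,.
\]
For each $u\neq0$, the $d$ equations $u^{\mathsf T}A=0$ are independent linear conditions on $A$. So $W$ is a projective bundle over $\PP^{d-2}$, it is irreducible of codimension $d$, and its class is $(h+\zeta)^d$, where $h$ and $\zeta$ are the two hyperplane classes. At a general point of $W$, the matrix $A$ has rank $d-2$ and determines $[u]$. Therefore the image of $W$ in $\PP H$ is irreducible of codimension $d-(d-2)=2$. Its degree is the coefficient $\binom d2$ of $h^{d-2}\zeta^2$.
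\end{proof}

\subsection{Three or more players}
From now on, $n\ge3$ and $\bd$ is balanced. In particular, $D\ge3$. Both hypotheses are used only through the next lemma.

\begin{lemma}\label{lem: circle}
The variables can be numbered $x_1,\ldots,x_D$, with indices read modulo $D$, so that $x_a$ and $x_{a+1}$ belong to different players for every $a$, and so that $x_{D-1}$ and $x_1$ belong to different players.
\end{lemma}
\begin{proof}
Arrange the variables on a circle so that as few adjacent pairs as possible belong to a single player. Suppose that $x_a$ and $x_{a+1}$ both belong to player $i$. Then the variables of player $i$ occur in at most $2(d_i-1)-1<D$ of the $D$ adjacent pairs. Hence some pair $x_b,x_{b+1}$ contains none of them. Reversing the arc from $x_{a+1}$ to $x_b$ replaces these two pairs by $\{x_a,x_b\}$ and $\{x_{a+1},x_{b+1}\}$ and preserves all the others. Each new pair involves two players, which contradicts minimality.

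If $x_{a-1}$ and $x_{a+1}$ belonged to the same player for every $a$, there would be at most two players. So they belong to different players for some $a$, and we rotate the numbering to make $a=D$.
\end{proof}

We fix such a numbering and define $g=(g_1,\ldots,g_D)$ by
\begin{equation}\label{eq: model}
g_1\coloneqq x_2+x_D\,,\qquad g_a\coloneqq x_{a+1}-x_{a-1}\quad(2\le a\le D-1)\,,\qquad g_D\coloneqq x_1x_{D-1}\,.
\end{equation}
Each $g_a$ involves only the two neighbors of $x_a$, and the two factors of $g_D$ belong to different players. Thus $(\ast)$ holds, and $g\in H_\R$.

\begin{lemma}\label{lem: model}
The polynomials $g_1,\ldots,g_{D-1},J_g$ are linearly independent linear forms.
\end{lemma}
\begin{proof}
The equations $g_2=\cdots=g_{D-1}=0$ say that $x_1=x_3=\cdots$ and $x_2=x_4=\cdots$, with indices between $1$ and $D$. Together with $g_1=0$, they define the line spanned by
\[
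v\coloneqq
\begin{cases}
(1,0,1,0,\ldots,1,0)&\text{if $D$ is even,}\\
(1,-1,1,\ldots,-1,1)&\text{if $D$ is odd.}
\end{cases}
\]
Hence $g_1,\ldots,g_{D-1}$ are independent, and $g_D(v)=\pm1$. The first $D-1$ rows of $g'(x)$ are constant and the last row is linear in $x$, so $J_g$ is a linear form. It remains to check that $J_g(v)\ne0$. If $g'(v)w=0$, then the first $D-1$ rows give $w=\lambda v$ for some scalar $\lambda$. The last row gives $2\lambda g_D(v)=0$, so $w=0$.
\end{proof}

The idea is now to solve the $D$ equations $f_1=\cdots=f_{D-1}=J_f=0$ for $f$ near $g$. None of them involves the constant term of $f_D$, so that term can then be chosen to make $f_D$ vanish as well.

\begin{theorem}\label{thm: main}
Let $n\ge3$ and let $\bd$ be balanced. Then $\Delta(E)$ is Zariski closed of codimension one in $H$, and $\Delta(E)\cap H_\R$ has codimension one in $H_\R$.
\end{theorem}
\begin{proof}
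Let $e\in H_\R$ be the constant system $(0,\ldots,0,1)$. Write $H_\R=L\oplus\R e$, where $L$ is the hyperplane of systems whose last polynomial has no constant term. Note that $g\in L$.

\emph{The codimension is at most one.} The polynomial map
\[
L\times\R^D\to\R^D\,,\qquad(f,x)\mapsto\bigl(f_1(x),\ldots,f_{D-1}(x),J_f(x)\bigr)
\]
vanishes at $(g,0)$. By Lemma~\ref{lem: model}, its derivative with respect to $x$ at that point is invertible. The implicit function theorem provides an open neighborhood $U$ of $g$ in $L$ and a real analytic map $\xi\colon U\to\R^D$ such that $\xi(g)=0$ and $f_1,\ldots,f_{D-1},J_f$ vanish at $\xi(f)$. The section $f-f_D(\xi(f))\,e$ vanishes at $\xi(f)$ and has the same Jacobian matrix as $f$, so this zero is singular. Therefore $\Delta(E)\cap H_\R$ contains the graph
\[
\Gamma\coloneqq\{f-f_D(\xi(f))\,e\mid f\in U\}\,,
\]
which is a real analytic hypersurface in $H_\R$. Moreover, the projection of $\Delta(E)$ along $e$ contains $U$, and so is Zariski dense in $L\otimes\C$. Both codimensions are therefore at most one.

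\emph{The discriminant is closed and is not all of $H$.} This part is standard; compare \cite{Har73} and \cite[Lemma~3.4]{KKV26}. Since $\PP^\bd$ is projective, the sections with a zero form a Zariski closed subset of $H$, and so do the sections with a singular zero. The section $g-g_D(v)\,e$ has a nonsingular zero at $v$, and this zero persists under small complex perturbations. So the first subset has nonempty interior and equals $H$. It follows that the second subset is $\Delta(E)$.

In any chart, and for $c\in\C^D$, the section $f-c$ has a singular zero exactly when $c$ is a critical value of $f\colon\C^D\to\C^D$. By the theorems of Sard and Fubini, the sections with a singular zero in that chart form a null set. Finitely many charts cover $\PP^\bd$, so $\Delta(E)\ne H$. As $H_\R$ is Zariski dense in $H$, the real part of $\Delta(E)$ is a proper algebraic subset of $H_\R$. Both codimensions are therefore at least one.
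\end{proof}

\begin{remark}
After shrinking $U$, every real game whose section lies in $\Gamma$ has a totally mixed Nash equilibrium of multiplicity exactly two. Indeed, $\xi(f)$ is close to the origin, so all of its probabilities are positive. By continuity, $f_1,\ldots,f_{D-1}$ and $t\coloneqq J_f$ are local analytic coordinates centered at $\xi(f)$. In these coordinates, the chain rule shows that $J_f$ is a unit times $\partial f_D/\partial t$. Hence $f_D-f_D(\xi(f))$ vanishes to order exactly two on the $t$-axis.
\end{remark}

\begin{example}
For $\bd=(2,2,2)$, the system \eqref{eq: model} is $g=(x_2+x_3,\ x_3-x_1,\ x_1x_2)$, and $J_g=x_2-x_1$. For $\bd=(2,2,3)$, we assign $x_1,\ldots,x_4$ to the players $1,3,2,3$ and obtain
\[
g=(x_2+x_4,\ x_3-x_1,\ x_4-x_2,\ x_1x_3)\,,\qquad J_g=-2(x_1+x_3)\,.
\]
The same four polynomials serve for $\bd=(2,2,2,2)$. In that format, $\kz(g)$ also contains the surface on which the second and fourth coordinates are both at infinity. Such components do not affect the proof of Theorem~\ref{thm: main}, which needs no control of the remaining zeros of $g$.\hfill$\diamondsuit$
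\end{example}

\end{document}
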